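# Binary digits and the bounded mean oscillation of solutions of the Schrödinger and wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract:** Montgomery-Smith used Brownian motion to show that the endpoint Strichartz estimates for the Schrödinger equation in the plane and the wave equation in three dimensions fail, even with BMO in place of $L_\infty$. We deduce both theorems from one elementary estimate for a trigonometric product. The proof uses no probability, and the initial data are given by formulas.

## 1. Introduction

Let $u$ solve the wave equation
$$\partial_t^2u=\Delta u,\qquad u(0,\cdot)=0,\qquad \partial_tu(0,\cdot)=f\in L_2(\mathbf R^3).$$
As in [Mo], we denote $u(t,\cdot)$ by $B_tf$. With the convention $\hat f(\zeta)=\int f(x)e^{-ix\cdot\zeta}\,dx$, the operator $B_t$ multiplies $\hat f$ by $\sin(t|\zeta|)/|\zeta|$.

The Strichartz inequalities place $B_tf$ in $L_q(\mathbf R,L_p)$ when $3/p+1/q=1/2$ and $6\le p<\infty$; see [Ke]. Klainerman and Machedon [Kl] showed that the endpoint $p=\infty$, $q=2$ must be excluded. The natural substitute for it is the following assertion.

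$(B_{3,\mathrm{BMO},2})$: *for some constant $C$ and every $f\in L_2(\mathbf R^3)$,*
$$\Big(\int_{-\infty}^\infty\|B_tf\|_{\mathrm{BMO}}^2\,dt\Big)^{1/2}\le C\|f\|_2 .$$

Here $\|h\|_{\mathrm{BMO}}$ is the supremum, over cubes $R$, of the average of $|h-h_R|$ on $R$, where $h_R$ is the average of $h$ on $R$. This is equivalent to the norm of the dual of $H_1$, which is the one used in [Mo]; see [Fe].

The same question arises for the Schrödinger equation $\partial_tu=-i\Delta u$ with $u(0,\cdot)=f\in L_2(\mathbf R^2)$. Its solution $A_tf$ has Fourier transform $e^{it|\zeta|^2}\hat f(\zeta)$.

$(A_{2,\mathrm{BMO},2})$: *for some constant $C$ and every $f\in L_2(\mathbf R^2)$,*
$$\Big(\int_{-\infty}^\infty\|A_tf\|_{\mathrm{BMO}}^2\,dt\Big)^{1/2}\le C\|f\|_2 .$$

Montgomery-Smith [Mo] disproved both assertions. Since $\|h\|_{\mathrm{BMO}}\le2\|h\|_\infty$, this also disproves their $L_\infty$ versions. He tested the solution against a function of mean zero carried along a path, which consists of a uniform drift and a transverse Brownian motion. For the Schrödinger equation, Tao [Ta] sketched a version using a Gaussian random walk, and Chen, Gong and Zhang [Ch] worked it out for general dispersion relations. Stable processes are used in higher dimensions in [Gu].

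Some related deterministic arguments are known. Carbery and Hofmann gave one for the Schrödinger equation with the $L_\infty$ norm; it is recorded in [Mo], and rests on Strichartz's characterization of functions with half a derivative in BMO. Their idea is developed in [Ch], and in [Wa], where lacunary series are used to study restrictions of eigenfunctions. Gavrus [Ga] treats the wave equation with the $L_\infty$ norm, using straight paths.

We take from [Mo] the moving test function and the decision to compute on the Fourier side. The idea that a deterministic path with Brownian scaling can serve is due to Carbery and Hofmann. Our contribution is a choice of path that makes the computation elementary: *we read the binary digits of $t$ in base $\sqrt2$.* The relevant Fourier transform is then a finite product, as in the classical theory of Bernoulli convolutions and Riesz products, and Parseval's identity bounds it from below (Lemma 2). This one bound handles both equations. No random process, kernel asymptotics or function space theory is needed, and a trigonometric identity replaces the convolution kernels and Hardy inequalities used in [Mo] for the wave equation.

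We end this section by fixing the test function. For $d=2$ or $3$, let $e_d$ be the last coordinate vector, and put
$$Q=[-\pi,\pi]^d,\qquad g(x)=e^{ix_d}\,1_Q(x),\qquad U=e_d+[-\tfrac12,\tfrac12]^d .$$
Because $\int g=0$, we may subtract $h_{x-Q}$ from $h$ in the integral defining $g*h(x)$. Hence
$$|g*h(x)|\le(2\pi)^d\|h\|_{\mathrm{BMO}}\qquad(x\in\mathbf R^d).\tag{1}$$
Also $\hat g(e_d+\xi)=\prod_k 2\sin(\pi\xi_k)/\xi_k$, so that
$$|\hat g|\ge1\quad\text{on }U.\tag{2}$$
Throughout, $T=2^K$ is a sufficiently large power of two, and $c$ denotes a positive absolute constant that may change from line to line.

## 2. Data for the Schrödinger equation

**Theorem 1.** *Assertion $(A_{2,\mathrm{BMO},2})$ fails. In fact, for each large $T$ there is a nonzero $f\in L_2(\mathbf R^2)$, with $\hat f$ supported in $U$, such that*
$$\Big(\int_0^T\|A_tf\|_{\mathrm{BMO}}^2\,dt\Big)^{1/2}\ge c\sqrt{\log T}\,\|f\|_2 .$$

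We begin with the path. Each $t\in[0,T)$ has a unique expansion $t=s+\sum_{k=0}^{K-1}\epsilon_k2^k$ with $0\le s<1$ and $\epsilon_k\in\{0,1\}$. Define
$$b_t=3\sum_{k=0}^{K-1}\epsilon_k2^{k/2},\qquad F(\omega,\eta)=\int_0^Te^{i(t\omega-b_t\eta)}\,dt .$$
Summing over each digit separately gives
$$F(\omega,\eta)=\int_0^1e^{is\omega}\,ds\;\prod_{k=0}^{K-1}(1+e^{i\theta_k}),\qquad \theta_k=2^k\omega-3\cdot2^{k/2}\eta.\tag{3}$$

**Lemma 2.** *If $T^{-1/2}<\eta\le1/12$, then*
$$\int_{\eta^2}^{10\eta^2}|F(\omega,\eta)|^2\,d\omega\ge cT .$$

To prove this, let $j$ be the integer with $\frac12<2^j\eta^2\le1$. Then $0\le j<K$, and
$$I=[\,2^{-j},\,(1+\pi)2^{-j}\,]\subset[\eta^2,10\eta^2]\subset[0,1].$$
We split the product in (3) at $k=j$.

The factors with $k\le j$ are large throughout $I$. Indeed, for $\omega\in I$ and $0\le m\le j$,
$$2^{m/2}\theta_{j-m}=2^{-m/2}\,2^j\omega-3\cdot2^{j/2}\eta$$
is a number in $[0,5]$ minus a number in $[2,3]$. Thus $|\theta_{j-m}|\le3\cdot2^{-m/2}$. Since $|1+e^{i\theta}|=2|\cos(\theta/2)|$, and $|\int_0^1e^{is\omega}ds|\ge\cos1>\frac12$, we obtain
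$$\Big|\int_0^1e^{is\omega}\,ds\;\prod_{k\le j}(1+e^{i\theta_k})\Big|\ge\kappa\,2^j,\qquad \kappa=\prod_{m=0}^\infty\cos\big(\tfrac32\,2^{-m/2}\big).$$
Here $\kappa>0$, because $3/2<\pi/2$ and the $m$th factor is $1-O(2^{-m})$.

The product of the factors with $k>j$ expands as $\sum_{0\le n<2^{K-j-1}}a_ne^{i2^{j+1}n\omega}$, where the $a_n$ have modulus one and do not depend on $\omega$. The length of $I$ is exactly the period $\pi2^{-j}$. So Parseval's identity gives
$$\int_I|F(\omega,\eta)|^2\,d\omega\ \ge\ \kappa^2\,4^j\cdot\pi2^{-j}\cdot2^{K-j-1}\ =\ \tfrac\pi2\,\kappa^2\,T,$$
which proves the lemma.

**Corollary 3.** *Let $\phi(\eta,\sigma)$ be a smooth real function on the triangle $\Gamma=\{0\le\sigma\le6\eta\le\frac12\}$, with*
$$\tfrac13(\eta^2+\sigma^2)\le\phi\le\eta^2+\sigma^2,\qquad 0\le\partial_\sigma\phi\le2\sigma .$$
*Then*
$$\iint_\Gamma|F(\phi(\eta,\sigma),\eta)|^2\,d\sigma\,d\eta\ge c\,T\log T .$$

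Indeed, $\phi(\eta,0)\le\eta^2$ and $\phi(\eta,6\eta)\ge10\eta^2$. For $T^{-1/2}<\eta\le1/12$, Lemma 2 and the substitution $\omega=\phi(\eta,\sigma)$ therefore give
$$cT\le\int_0^{6\eta}|F(\phi,\eta)|^2\,\partial_\sigma\phi\,d\sigma\le12\eta\int_0^{6\eta}|F(\phi,\eta)|^2\,d\sigma .$$
Dividing by $12\eta$ and integrating over these $\eta$ proves the corollary.

We can now prove Theorem 1. Define $f$ by
$$\hat f(\zeta)=1_U(\zeta)\,\overline{\hat g(\zeta)\,F\big(\zeta_1^2+(\zeta_2-1)^2,\ \zeta_1\big)} .$$
The points $(\eta,1+\sigma)$ with $(\eta,\sigma)\in\Gamma$ lie in $U$. So Plancherel's theorem, (2), and Corollary 3 with $\phi=\eta^2+\sigma^2$ show that
$$\|f\|_2^2\ge c\,T\log T.\tag{4}$$

Take $p_t=(-b_t,-2t)$, so that
$$t+t|\zeta|^2+p_t\cdot\zeta=t\big(\zeta_1^2+(\zeta_2-1)^2\big)-b_t\zeta_1 .$$
Since $\hat f$ is bounded and compactly supported, Fourier inversion and Fubini's theorem apply, and give
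$$\int_0^Te^{it}\,(g*A_tf)(p_t)\,dt=\frac1{(2\pi)^2}\int\hat f(\zeta)\,\hat g(\zeta)\,F\big(\zeta_1^2+(\zeta_2-1)^2,\zeta_1\big)\,d\zeta=\|f\|_2^2 .$$
By (1) and the Cauchy–Schwarz inequality,
$$\|f\|_2^2\le(2\pi)^2\sqrt T\,\Big(\int_0^T\|A_tf\|_{\mathrm{BMO}}^2\,dt\Big)^{1/2}.$$
By (4), the left side is at least $c\sqrt{T\log T}\,\|f\|_2$. This proves Theorem 1.

The rate $\sqrt{\log T}$ also comes out of the random walk argument. By the upper bound in [Ta], it cannot be improved for data with Fourier support in $U$.

## 3. Data for the wave equation

**Theorem 4.** *Assertion $(B_{3,\mathrm{BMO},2})$ fails. In fact, for each large $T$ there is a nonzero $h\in L_2(\mathbf R^3)$, with $\hat h$ supported in $U$, such that*
$$\Big(\int_0^{T+1}\|B_th\|_{\mathrm{BMO}}^2\,dt\Big)^{1/2}\ge c\sqrt{\log T}\,\|h\|_2 .$$

We will see that $h$ can be taken to be one of the two functions $f$ and $f^\sharp$ defined by
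$$\hat f(\zeta)=1_U(\zeta)\,\frac{\sin|\zeta|}{|\zeta|}\,\overline{\hat g(\zeta)\,F(|\zeta|-\zeta_3,\ \zeta_1)},\qquad \widehat{f^\sharp}(\zeta)=e^{-i|\zeta|}\hat f(\zeta).$$
They have the same $L_2$ norm, which we estimate first.

Let $\zeta=(\eta,\sigma,\rho)$ with $(\eta,\sigma)\in\Gamma$ and $\frac12\le\rho\le1$. Then $\zeta\in U$ and $\frac12\le|\zeta|\le2$, so $\sin|\zeta|/|\zeta|\ge\frac13$. For each fixed $\rho$, the function
$$\phi(\eta,\sigma)=|\zeta|-\rho=\frac{\eta^2+\sigma^2}{|\zeta|+\rho}$$
satisfies the hypotheses of Corollary 3, since $1\le|\zeta|+\rho\le3$ and $\partial_\sigma\phi=\sigma/|\zeta|$. Using (2) and integrating in $\rho$, we get
$$\|f\|_2^2\ge c\,T\log T.\tag{5}$$

Next put $v_t=B_{t+1}f-B_tf^\sharp$. The identity
$$\sin((t+1)r)-e^{-ir}\sin(tr)=e^{itr}\sin r$$
shows that
$$\hat v_t(\zeta)=e^{it|\zeta|}\,\frac{\sin|\zeta|}{|\zeta|}\,\hat f(\zeta).$$
Along the path $p_t=(-b_t,0,-t)$ we therefore have
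$$\int_0^T(g*v_t)(p_t)\,dt=\frac1{(2\pi)^3}\int\hat f(\zeta)\,\frac{\sin|\zeta|}{|\zeta|}\,\hat g(\zeta)\,F(|\zeta|-\zeta_3,\zeta_1)\,d\zeta=\|f\|_2^2 .$$
By (1) and the Cauchy–Schwarz inequality,
$$\|f\|_2^2\le(2\pi)^3\sqrt T\sum_{h=f,\,f^\sharp}\Big(\int_0^{T+1}\|B_th\|_{\mathrm{BMO}}^2\,dt\Big)^{1/2}.$$
In view of (5), one of the two terms in the sum is at least $c\sqrt{\log T}\,\|f\|_2$. This proves Theorem 4.

Finally, for each equation there is a single datum in $L_2$ whose solution lies outside $L_2(\mathbf R,\mathrm{BMO})$. Write $f_T$ for the function $f$ constructed above. By (4) or (5) and the uniform boundedness principle, some $h\in L_2$ with $\hat h$ supported in $U$ makes $T^{-1/2}|\langle h,f_T\rangle|$ unbounded. The same integration along $p_t$ bounds this quantity by a constant times the $L_2(\mathbf R,\mathrm{BMO})$ norm of $A_th$, or by a constant times the sum of the norms of $B_th$ and $B_th^\sharp$. In each case one of these norms must be infinite.

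## 4. References

The works below are cited for background and attribution. The proofs in Sections 2 and 3 do not depend on them.

[Ch] J. Chen, Y. Gong and Y. Zhang, Strichartz estimates to fractional Schrödinger equations, arXiv:2608.27846 (2026).

[Fe] C. Fefferman and E. M. Stein, $H^p$ spaces of several variables, *Acta Math.* **129** (1972), 137–193.

[Ga] C. Gavrus, A deterministic counterexample for high dimensional $L^2L^\infty$ Strichartz estimates for the wave equation, arXiv:2208.08822 (2022).

[Gu] Z. Guo, J. Li, K. Nakanishi and L. Yan, On the boundary Strichartz estimates for wave and Schrödinger equations, *J. Differential Equations* **265** (2018), 5656–5675.

[Ke] M. Keel and T. Tao, Endpoint Strichartz estimates, *Amer. J. Math.* **120** (1998), 955–980.

[Kl] S. Klainerman and M. Machedon, Space-time estimates for null forms and the local existence theorem, *Comm. Pure Appl. Math.* **46** (1993), 1221–1268.

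[Mo] S. J. Montgomery-Smith, Time decay for the bounded mean oscillation of solutions of the Schrödinger and wave equations, *Duke Math. J.* **91** (1998), 393–408.

[Ta] T. Tao, A counterexample to an endpoint bilinear Strichartz inequality, *Electron. J. Differential Equations* **2006**, No. 151, 1–6.

[Wa] X. Wang and C. Zhang, Endpoint eigenfunction restriction estimates in codimension two, arXiv:2609.18290 (2026).
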